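\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\renewcommand{\S}{\mathbb S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\ot}{\overline{\tau}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}
\title{A short proof of K\"olsch's unifying construction of semifields of order $p^{2m}$}
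\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"olsch gave two constructions of semifields of order $p^{2m}$ which together cover about a dozen earlier families. His proof rests on a theorem of Sheekey about skew polynomial rings. In this article, we derive both constructions in full generality from one identity for $2\times2$ determinants, which also shows that the norm condition is necessary. We further solve the isotopy problem for K\"olsch's new family by linear algebra, without the group theory used before. This leads to a correction of the original isotopy criterion and of the resulting count.
\end{abstract}

\section{Introduction}
\subsection{Overview}
Finite semifields are the finite division algebras that one obtains by giving up associativity. They have been studied since Dickson~\cite{Dickson}, largely because they coordinatize projective planes~\cite{Knuth} and yield optimal rank-metric codes~\cite{Sheekey}.

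Many known semifields are defined on $L^2$ for a finite field $L$. K\"olsch~\cite{Kolsch} found a common source for a large number of them, including families of Dickson~\cite{Dickson}, Knuth~\cite{Knuth}, Zhou and Pott~\cite{ZP}, Bierbrauer~\cite{Bierbrauer} and Taniguchi~\cite{Taniguchi}. His main result~\cite[Constructions 3.1 and 3.2]{Kolsch} turns any additive family of irreducible semilinear transformations $T_a$ of $L^2$ into semifields. The substantial step is to exclude zero divisors, and for this he invokes a non-singularity criterion of Sheekey~\cite{Sheekey}. That criterion depends on factorization in skew polynomial rings, on minimal central left multiples, and on ranks in a quotient algebra. It is carried over to semilinear transformations by the correspondence in~\cite{LS}. We know of no other proof of the general constructions, and recent related work~\cite{KSZ} uses the same criterion.

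The first contribution of this paper is a proof that needs none of these tools. We compute the determinant of the two vectors $\bx$ and $\bx\circ\by$. For the first construction,
\[
\det(\bx,\bx\circ\by)=\eta q-q^{\os},\qquad\text{where } q=\det(\bx,T_{y_1}(\bx)),
\]
and for the second one the result is just $q$. If $\bx\neq\mathbf 0$ and $\bx\circ\by=\mathbf 0$, then the norm condition on $\eta$ forces $q=0$, and irreducibility forces $\by=\mathbf 0$. The full proof, including the identity, takes a few lines (Theorem~\ref{thm:main}).

The second contribution concerns the new family of semifields in~\cite{Kolsch}. Its isotopy problem is treated there with the method of G\"olo\u{g}lu and K\"olsch~\cite{GK1,GK2}, which involves Zsigmondy primes, Sylow subgroups and a centralizer in the autotopism group. We replace all of this by one $4\times4$ minor (Theorem~\ref{thm:isotopy}). It turns out that the conditions in~\cite[Theorem 6.9]{Kolsch} are necessary but not always sufficient. We give the exact conditions and a counterexample. The exponential lower bound for the number of isotopy classes remains valid.

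Our arguments have several antecedents. The additivity of the adjugate, which gives distributivity, is K\"olsch's observation. Taking norms in an equation like $\eta q=q^{\os}$ is the argument behind Albert's twisted fields~\cite{Albert}, and determinants also underlie the norm conditions in~\cite{GQ,Sheekey}. For individual families such as those in~\cite{Bierbrauer,Taniguchi,ZP}, it is a familiar device to solve one component of $\bx\circ\by=\mathbf 0$ and factor the other. Our identity can be seen as a coordinate-free form of this device that works for all families $T_a$ at once. A three-dimensional analogue of $q$, the cross product $\bx\times T(\bx)$, appears in work on APN functions~\cite{MLH}. Finally, extension of scalars for semifields was used by Menichetti~\cite{Menichetti}, and Nagy and Zhou~\cite{NZ} recently used ranks of the extended multiplication matrices as isotopy invariants. Section~\ref{sec:isotopy} applies the same principle to K\"olsch's family.

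\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the complete proof of the two constructions and does not depend on the later sections. In Section~\ref{sec:admissible}, the same determinant verifies the known inputs for the constructions. Section~\ref{sec:isotopy} deals with isotopy and counting, and we close with two open problems. We do not revisit the identification of the older families or the computation of the nuclei in~\cite{Kolsch}.

\section{Preliminaries}\label{sec:prelim}
As in~\cite{Kolsch}, we do not insist on a multiplicative identity. A \textbf{semifield} is thus a finite abelian group with a biadditive multiplication that has no zero divisors. Two semifields $(V,+,\ast)$ and $(V,+,\ast')$ are \textbf{isotopic} if there are additive bijections $N_1,N_2,N_3$ of $V$ with
\[
N_1(\bx\ast\by)=N_2(\bx)\ast'N_3(\by)\qquad\text{for all }\bx,\by\in V.
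\]

\subsection{Notation}
\begin{notation}
\begin{itemize}
\item[]
\item $L=\F_{p^m}$ and $V=L^2$. A column vector $\bx\in V$ has entries $x_0,x_1$.
\item $\Gal(L)$ is the automorphism group of $L$. It acts on $V$ entrywise.
\item $\sigma\colon x\mapsto x^{p^k}$ and $\tau\colon x\mapsto x^{p^l}$ lie in $\Gal(L)$ and have inverses $\os$ and $\ot$.
\item $K$ is the subfield fixed by $\sigma$, and $N_{L\colon K}$ is the norm.
\item $L^{\sigma\pm1}=\{x^\sigma x^{\pm1}\colon x\in L^*\}$, and similarly for $\tau$. These are subgroups of $L^*$.
\end{itemize}
\end{notation}

\subsection{Determinants and irreducible transformations}
For $\bx,\by\in V$ and a $2\times 2$ matrix over $L$, put
\[
[\bx,\by]=x_0y_1-x_1y_0,\qquad
\adj\begin{pmatrix}c_1&c_2\\c_3&c_4\end{pmatrix}=\begin{pmatrix}c_4&-c_2\\-c_3&c_1\end{pmatrix}.
\]
The map $\adj$ is additive, and $\adj(M)=\det(M)M^{-1}$ for invertible $M$. Expanding both sides gives
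\begin{equation}\label{eq:adj}
[\bx,\adj(M)\by]=[M\bx,\by].
\end{equation}
A $\sigma$-semilinear transformation $T(\bx)=M\bx^\sigma$ with $M\in\GL(2,L)$ is \textbf{irreducible} if it leaves no one-dimensional subspace of $V$ invariant. In other words,
\begin{equation}\label{eq:irred}
[\bx,T(\bx)]\neq0\qquad\text{for all }\bx\neq\mathbf 0.
\end{equation}

\begin{definition}[\cite{Kolsch}]
A mapping $a\mapsto T_a$, where $a\in L$ and $T_a(\bx)=M_a\bx^\sigma$, is admissible if $T_{a+b}=T_a+T_b$ for all $a,b\in L$ and $T_a$ is irreducible for all $a\neq0$.
\end{definition}

\section{Proof of the two constructions}\label{sec:main}
Parts (i) and (ii) of the following theorem are Constructions 3.1 and 3.2 of~\cite{Kolsch}.

\begin{theorem}\label{thm:main}
Let $a\mapsto T_a$ be admissible, and let $\eta\in L$ satisfy $N_{L\colon K}(\eta)\neq1$. Each of the following multiplications makes $V$ a semifield:
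\begin{enumerate}
\item[(i)] $\bx\circ\by=y_0\bx+\eta T_{y_1}(\bx)+\det(M_{y_1})^{\os}\,T_{y_1}^{-1}(\bx)$, where the last term is read as $\mathbf 0$ if $y_1=0$;
\item[(ii)] $\bx\circ\by=y_0\bx+T_{y_1}(\bx)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $M=M_{y_1}$. The last term in (i) equals $(\adj(M)\bx)^{\os}$. Since $M$ and $\adj(M)$ are additive in $y_1$, both multiplications are biadditive.

Put $q=[\bx,M\bx^\sigma]$. By Eq.~\eqref{eq:adj},
\[
[\bx,(\adj(M)\bx)^{\os}]=[\bx^\sigma,\adj(M)\bx]^{\os}=[M\bx^\sigma,\bx]^{\os}=-q^{\os}.
\]
As $[\bx,y_0\bx]=0$, we obtain
\begin{equation}\label{eq:key}
[\bx,\bx\circ\by]=\begin{cases}\eta q-q^{\os}&\text{in case (i)},\\ q&\text{in case (ii)}.\end{cases}
\end{equation}

Now let $\bx\circ\by=\mathbf 0$ with $\bx\neq\mathbf 0$. Then $q=0$. This is immediate in case (ii), and in case (i) the element $\eta=q^{\os}/q$ would otherwise have norm $1$. By Eq.~\eqref{eq:irred} we get $y_1=0$. Then $\mathbf 0=\bx\circ\by=y_0\bx$, so $y_0=0$ too.
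\end{proof}

Eq.~\eqref{eq:key} also shows that the condition on $\eta$ cannot be weakened for any admissible mapping.

\begin{proposition}
If $a\mapsto T_a$ is admissible and $N_{L\colon K}(\eta)=1$, then the multiplication (i) has zero divisors.
\end{proposition}
\begin{proof}
By Hilbert's Theorem 90, $\eta q=q^{\os}$ for some $q\in L^*$. Fix $\bx\neq\mathbf 0$. The additive map $a\mapsto[\bx,T_a(\bx)]$ is injective by Eq.~\eqref{eq:irred}, so it takes the value $q$ at some $y_1\neq0$. For this $y_1$, Eq.~\eqref{eq:key} gives $\bx\circ\by\in L\bx$, and a suitable choice of $y_0$ makes the product zero.
\end{proof}

\section{Recognizing admissible mappings}\label{sec:admissible}
The examples in~\cite{Kolsch} come from three admissible mappings. One is $a\mapsto aT$ for a fixed irreducible $T$. The other two are those of~\cite[Propositions 4.4 and 4.5]{Kolsch}, and they can be checked directly with Eq.~\eqref{eq:irred}.

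\begin{proposition}\label{prop:adm}
Let $\alpha\in L^*$ and $\beta\in L$.
\begin{enumerate}
\item[(i)] The matrices $M_a=\left(\begin{smallmatrix}0&a\alpha\\a^\tau&0\end{smallmatrix}\right)$ define an admissible mapping if and only if $\alpha\notin L^{\sigma+1}L^{\tau-1}$.
\item[(ii)] The matrices $M_a=\left(\begin{smallmatrix}0&a\alpha\\a^{\sigma^2}&a^\sigma\beta\end{smallmatrix}\right)$ define an admissible mapping if and only if $t^{\sigma+1}-\beta t-\alpha\neq0$ for all $t\in L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Additivity is clear. Let $a\neq0$, $\bx\neq\mathbf 0$ and $q=[\bx,M_a\bx^\sigma]$.

In (i) we have $q=a^\tau x_0^{\sigma+1}-a\alpha x_1^{\sigma+1}$. This vanishes exactly when $x_0x_1\neq0$ and $\alpha=(x_0/x_1)^{\sigma+1}a^{\tau-1}$.

In (ii) we have $q=a^{\sigma^2}x_0^{\sigma+1}+a^\sigma\beta x_0x_1^\sigma-a\alpha x_1^{\sigma+1}$, which is non-zero if $x_1=0$. If $x_1\neq0$, write $x_0=-ta^{1-\sigma}x_1$ with $t\in L$. Then $q=ax_1^{\sigma+1}(t^{\sigma+1}-\beta t-\alpha)$.
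\end{proof}

\section{Isotopies between the new semifields}\label{sec:isotopy}
\subsection{The family $\S_{\sigma,\tau,\alpha,\eta}$}
We turn to the family of~\cite[Section 6]{Kolsch}. Its parameters satisfy
\[
\sigma^2\neq\id,\quad \tau\neq\id,\quad \alpha,\eta\in L^*,\quad \alpha\notin L^{\sigma+1}L^{\tau-1},\quad N_{L\colon K}(\eta)\neq1.
\]
Put $h_\eta(s,t)=st^\sigma-\eta s^\sigma t$. Then $\S_{\sigma,\tau,\alpha,\eta}$ is $V$ with the multiplication
\begin{equation}\label{eq:family}
\bx\ast\by=\begin{pmatrix}f(\bx,\by)\\g(\bx,\by)\end{pmatrix}
=\begin{pmatrix}h_\eta(x_1,y_1)+\alpha\,h_\eta(x_0,y_0)^{\ot}\\x_0y_1+x_1y_0\end{pmatrix}.
\end{equation}
To see where it comes from, replace $\alpha$ by $1/\alpha$ and $a$ by $-\alpha a$ in Proposition~\ref{prop:adm}(i). This gives $M_a=-\left(\begin{smallmatrix}0&a\\(\alpha a)^\tau&0\end{smallmatrix}\right)$, and Theorem~\ref{thm:main}(i) yields the semifield multiplication
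\[
\bx\circ\by=\begin{pmatrix}x_0y_0-\eta y_1x_1^\sigma+(y_1x_1)^{\os}\\
x_1y_0-\eta(\alpha y_1)^\tau x_0^\sigma+((\alpha y_1)^\tau x_0)^{\os}\end{pmatrix}.
\]
Since the absolute trace $\Tr$ is invariant under $\Gal(L)$,
\[
\Tr\bigl(z_1(\bx\circ\by)_0+z_0(\bx\circ\by)_1\bigr)=\Tr\bigl(y_1f(\bx,\bz)+y_0g(\bx,\bz)\bigr).
\]
So $\ast$ arises from $\circ$ by one of Knuth's operations~\cite{Knuth}. In particular it has no zero divisors: if $\bx\neq\mathbf 0$ and $\bx\ast\bz=\mathbf 0$, then $\bz=\mathbf 0$ because $\by\mapsto\bx\circ\by$ is onto.

\begin{remark}
Eq.~\eqref{eq:family} is the formula displayed just before Eq.~(8) of~\cite{Kolsch}. The latter is derived from it by applying $\tau$ to $x_0$ and $y_0$. This substitution turns the second $\eta$ into $\eta^{\ot}$, but it is printed there as $\eta$. We keep the formula that comes from the construction. The distinction disappears when $\eta^\tau=\eta$.
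\end{remark}

Exchanging the two entries of $\bx$ and of $\by$ and then replacing $f$ by $(f/\alpha)^\tau$ gives an isotopic member of the family with $\ot$ in place of $\tau$. Replacing $f$ by $(-f/\eta)^{\os}$ gives one with $\os$ in place of $\sigma$. Following~\cite{Kolsch}, we therefore assume for every member of the family that
\[
0<k<m/2\qquad\text{and}\qquad 0<l\leq m/2.
\]

\subsection{Forms of rank two}
Every additive map $V\to L$ is a unique $L$-linear combination of the $2m$ maps $\bx\mapsto x_i^\mu$, where $i\in\{0,1\}$ and $\mu\in\Gal(L)$. Hence every biadditive map $\Phi\colon V\times V\to L$, or \textbf{form} for short, is a unique combination of monomials $x_i^\mu y_j^\nu$. We call $(\mu,\nu)$ the \textbf{type} of such a monomial. The coefficients make up a matrix with rows $(i,\mu)$ and columns $(j,\nu)$, whose rank is the \textbf{rank} of $\Phi$. Its column space is the $L$-span $\Lambda(\Phi)$ of the maps $\Phi(\cdot,\by)$, $\by\in V$. Substituting additive bijections $N_2(\bx),N_3(\by)$ for $\bx,\by$ composes the members of $\Lambda(\Phi)$ with $N_2$, and so preserves the rank.

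Applying an additive map $V\to L$ to $\bx\ast\by$ produces a form
\begin{equation}\label{eq:span}
\sum_{\mu\in\Gal(L)}(u_\mu f^\mu+v_\mu g^\mu),\qquad u_\mu,v_\mu\in L.
\end{equation}
The monomials of $f^\mu$ and of $g^\mu$ are, respectively,
\[
x_1^\mu y_1^{\mu\sigma},\quad x_1^{\mu\sigma}y_1^\mu,\quad x_0^{\mu\ot}y_0^{\mu\ot\sigma},\quad x_0^{\mu\ot\sigma}y_0^{\mu\ot}
\qquad\text{and}\qquad x_0^\mu y_1^\mu,\quad x_1^\mu y_0^\mu.
\]
Since $\sigma^2\neq\id$, these $6m$ monomials are distinct, so nothing cancels in~\eqref{eq:span}.

\begin{lemma}\label{lem:rank}
If the form~\eqref{eq:span} has rank $2$, then it equals $cg^\rho$ for some $c\in L^*$ and $\rho\in\Gal(L)$.
\end{lemma}
\begin{proof}
Suppose $u_\mu\neq0$, and take the submatrix whose rows and columns are indexed by $(1,\mu)$, $(1,\mu\sigma)$, $(0,\mu\ot)$, $(0,\mu\ot\sigma)$. An entry linking $(1,\nu)$ with $(0,\nu')$ vanishes unless $\nu=\nu'$. The sets $\{\mu,\mu\sigma\}$ and $\{\mu\ot,\mu\ot\sigma\}$ share at most one element, because $\tau\neq\id$ and $\sigma^2\neq\id$. Reorder the first two indices and the last two so that the shared element, if any, is in the middle positions. The submatrix becomes
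\[
\begin{pmatrix}0&c_1&0&0\\c_2&0&\star&0\\0&\star&0&c_3\\0&0&c_4&0\end{pmatrix},
\]
where $c_1,\dots,c_4$ are the four coefficients of $u_\mu f^\mu$. Its determinant is $c_1c_2c_3c_4\neq0$, a contradiction. So all $u_\mu$ vanish, and the rank is twice the number of non-zero $v_\mu$.
\end{proof}

\subsection{The isotopy classes}
The next theorem covers the parameters of~\cite[Theorem 6.9]{Kolsch} and also the case $k=l$, which is excluded there.

\begin{theorem}\label{thm:isotopy}
Let $l<m/2$. The semifields $\S_{\sigma,\tau,\alpha,\eta}$ and $\S_{\sigma',\tau',\alpha',\eta'}$ are isotopic if and only if $\sigma'=\sigma$, $\tau'=\tau$, and there are $\rho\in\Gal(L)$ and $z\in L^*$ with
\begin{equation}\label{eq:criterion}
\frac{\eta^\rho}{\eta'}=z^{\sigma-1}\qquad\text{and}\qquad\frac{\alpha^\rho}{\alpha'}\in z^{\ot-1}L^{\sigma+1}.
\end{equation}
\end{theorem}
\begin{proof}
Primes refer to the second semifield. Let $(N_1,N_2,N_3)$ be an isotopism. Denote the entries of $N_2(\bx)$ by $A_0,A_1$, those of $N_3(\by)$ by $B_0,B_1$, and those of $N_2(\bx)\ast'N_3(\by)$ by $F,G$. Thus
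\begin{align*}
F&=A_1B_1^{\sigma'}-\eta'A_1^{\sigma'}B_1+\alpha'\bigl(A_0B_0^{\sigma'}-\eta'A_0^{\sigma'}B_0\bigr)^{\overline{\tau'}},\\
G&=A_0B_1+A_1B_0.
\end{align*}
As $F$ and $G$ are also the entries of $N_1(\bx\ast\by)$, both have the shape~\eqref{eq:span}.

The form $G=g(N_2(\bx),N_3(\by))$ has rank $2$, so $G=cg^\rho$ by Lemma~\ref{lem:rank}. Hence $\langle A_0,A_1\rangle=\Lambda(G)=\langle x_0^\rho,x_1^\rho\rangle$, and by symmetry $\langle B_0,B_1\rangle=\langle y_0^\rho,y_1^\rho\rangle$. The four products in $F$ therefore consist of monomials of the respective types
\[
(\rho,\rho\sigma'),\quad(\rho\sigma',\rho),\quad(\rho\overline{\tau'},\rho\overline{\tau'}\sigma'),\quad(\rho\overline{\tau'}\sigma',\rho\overline{\tau'}).
\]

Write $F$ as in~\eqref{eq:span}. No type $(\mu,\mu)$ is in this list, so all $v_\mu$ vanish. Since $F\neq0$, some $u_\mu$ is non-zero. For any such $\mu$, the types $(\mu,\mu\sigma)$ and $(\mu\ot,\mu\ot\sigma)$ are in the list. Hence $\sigma'\in\{\sigma,\os\}$, and $0<k+k'<m$ gives $\sigma'=\sigma$. As $\sigma\neq\os$ and $\tau\neq\id$, it follows that $\{\mu,\mu\ot\}=\{\rho,\rho\overline{\tau'}\}$. If $\mu\neq\rho$, then $\tau\tau'=\id$, which contradicts $0<l+l'<m$. So $\mu=\rho$, $\tau'=\tau$, and $F=uf^\rho$ with $u\in L^*$.

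Comparing the terms of the first and third type in $F=uf^\rho$ shows that $A_iB_i^\sigma$ is a non-zero multiple of $x_i^\rho y_i^{\rho\sigma}$ for $i=0,1$. So $A_i=a_ix_i^\rho$ and $B_i=b_iy_i^\rho$ with $a_i,b_i\in L^*$. From $G=cg^\rho$ we get $a_0b_1=a_1b_0$, that is,
\begin{equation}\label{eq:diag}
A_i=zb_ix_i^\rho,\qquad B_i=b_iy_i^\rho\qquad(i=0,1)
\end{equation}
for some $z\in L^*$. For any maps of this shape, putting $\theta=\eta'z^{\sigma-1}$, we have
\[
F=zb_1^{\sigma+1}h_\theta(x_1^\rho,y_1^\rho)+\alpha'\bigl(zb_0^{\sigma+1}h_\theta(x_0^\rho,y_0^\rho)\bigr)^{\ot},\qquad G=zb_0b_1g^\rho.
\]
Thus $F$ is a multiple of $f^\rho$ exactly when
\begin{equation}\label{eq:coeff}
\theta=\eta^\rho\qquad\text{and}\qquad\alpha^\rho/\alpha'=z^{\ot-1}\bigl(b_0^{\ot}/b_1\bigr)^{\sigma+1}.
\end{equation}
This proves~\eqref{eq:criterion}.

Conversely, let $\sigma'=\sigma$, $\tau'=\tau$ and assume~\eqref{eq:criterion}. Choose $b_0,b_1\in L^*$ satisfying~\eqref{eq:coeff}. Then Eq.~\eqref{eq:diag} and $N_1(s,t)=(zb_1^{\sigma+1}s^\rho,zb_0b_1t^\rho)$ define an isotopism.
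\end{proof}

\begin{remark}
In place of~\eqref{eq:criterion}, \cite[Theorem 6.9]{Kolsch} has the conditions
\begin{equation}\label{eq:old}
N_{L\colon K}(\eta)^\rho=N_{L\colon K}(\eta')\qquad\text{and}\qquad\alpha^\rho/\alpha'\in L^{\sigma+1}L^{\tau-1}.
\end{equation}
These follow from~\eqref{eq:criterion}. By Hilbert's Theorem 90, they are equivalent to it whenever $L^{\tau-1}\subseteq L^{\sigma+1}$, for instance when $\sigma$ has odd order. In general they are too weak. The last step of the proof in~\cite{Kolsch} chooses $z$ freely, although $z^{\sigma-1}$ has already been prescribed.

For a counterexample, let $\omega$ be a primitive element of $L=\F_{7^8}$, and take
\[
k=1,\quad l=3,\quad\eta=\eta'=2,\quad\alpha=\omega,\quad\alpha'=\omega^3.
\]
Here $N_{L\colon K}(2)=4$, and $L^{\sigma+1}L^{\tau-1}$ is the group of squares because $\gcd(8,342)=2$. So both parameter sets are allowed, $\eta^\tau=\eta$, and~\eqref{eq:old} holds with $\rho=\id$. However, the first condition in~\eqref{eq:criterion} forces $z\in\F_7$, and thus $z^{\ot-1}=1$. The second one then requires $7^i\equiv3\pmod 8$ for some $i$, which is impossible. The two semifields are not isotopic.
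\end{remark}

\begin{corollary}
Fix $\sigma$ and $\tau$ with $l<m/2$. Put $e=\gcd(p^k+1,p^m-1)$ and $d=\gcd(e,p^l-1)$. The number $n$ of isotopy classes of semifields $\S_{\sigma,\tau,\alpha,\eta}$ satisfies
\[
n_0/m\leq n\leq n_0,\qquad\text{where }n_0=(|K|-2)(d-1)\,e/d.
\]
\end{corollary}
\begin{proof}
The allowed pairs $(\eta,\alpha)$ form a union of cosets of the group
\[
H=\{(z^{\sigma-1},z^{\ot-1}w^{\sigma+1})\colon z,w\in L^*\}\leq L^*\times L^*.
\]
By Theorem~\ref{thm:isotopy}, $n$ is the number of orbits of $\Gal(L)$ on these cosets. It remains to show that there are $n_0$ such cosets.

If $z^{\sigma-1}=1$, then $z\in K^*$, so $z^{\ot-1}$ is a square in $K^*$ and hence lies in $L^{\sigma+1}$. Therefore $|H|=|L^{\sigma-1}|\,|L^{\sigma+1}|$. The groups $L^{\sigma-1}$, $L^{\sigma+1}$ and $L^{\sigma+1}L^{\tau-1}$ have index $|K|-1$, $e$ and $d$ in $L^*$. So there are $(|K|-2)|L^{\sigma-1}|$ allowed values of $\eta$ and $(e-e/d)|L^{\sigma+1}|$ allowed values of $\alpha$. Their product is $n_0|H|$.
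\end{proof}

Both bounds are those of~\cite[Corollary 6.12]{Kolsch} multiplied by $e/d\geq1$, so the lower bound given there holds. In particular, for odd $p$ and $k=m/3$ there are at least $(p^{m/3}-2)/m$ isotopy classes.

\section{Conclusion and open problems}
Both constructions of~\cite{Kolsch} follow from Eq.~\eqref{eq:key}, in which the two hypotheses play separate roles. Admissibility says that $a\mapsto[\bx,T_a(\bx)]$ is a bijection for each $\bx\neq\mathbf 0$, and the norm condition says that $q\mapsto\eta q-q^{\os}$ is a bijection. In these terms, K\"olsch's question about further admissible mappings takes the following form.

\begin{problem}
Classify the additive maps $a\mapsto M_a$ from $L$ to the $2\times2$ matrices over $L$ such that $[\bx,M_a\bx^\sigma]\neq0$ for all $a\neq0$ and $\bx\neq\mathbf 0$.
\end{problem}

Lemma~\ref{lem:rank} uses only the positions of the non-zero coefficients of the multiplication, so similar arguments may apply more widely.

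\begin{problem}
For which other semifields considered in~\cite{GK1,GK2} do the forms of minimal rank determine all isotopisms?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Albert} A.~A. Albert, Generalized twisted fields, \emph{Pacific J. Math.} 11 (1961), 1--8.
\bibitem{Bierbrauer} J.~Bierbrauer, Projective polynomials, a projection construction and a family of semifields, \emph{Des. Codes Cryptogr.} 79 (2016), 183--200.
\bibitem{Dickson} L.~E. Dickson, On commutative linear algebras in which division is always uniquely possible, \emph{Trans. Amer. Math. Soc.} 7 (1906), 514--522.
\bibitem{GK1} F.~G\"olo\u{g}lu and L.~K\"olsch, An exponential bound on the number of non-isotopic commutative semifields, \emph{Trans. Amer. Math. Soc.} 376 (2023), 1683--1716.
\bibitem{GK2} F.~G\"olo\u{g}lu and L.~K\"olsch, Counting the number of non-isotopic Taniguchi semifields, \emph{Des. Codes Cryptogr.} 92 (2024), 681--694.
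\bibitem{GQ} R.~Gow and R.~Quinlan, Galois theory and linear algebra, \emph{Linear Algebra Appl.} 430 (2009), 1778--1789.
\bibitem{Knuth} D.~E. Knuth, Finite semifields and projective planes, \emph{J. Algebra} 2 (1965), 182--217.
\bibitem{Kolsch} L.~K\"olsch, A unifying construction of semifields of order $p^{2m}$, arXiv:2405.09068v1 (2024).
\bibitem{KSZ} L.~K\"olsch, P.~Santonastaso and Y.~Zhou, Iterative constructions of semifields 2-dimensional over a nucleus, arXiv:2611.25182 (2026).
\bibitem{LS} M.~Lavrauw and J.~Sheekey, Semifields from skew polynomial rings, \emph{Adv. Geom.} 13 (2013), 583--604.
\bibitem{MLH} J.~Ma, Y.~Liu and Q.~Huang, CCZ-equivalence and enumeration of triprojective APN functions, arXiv:2608.11939 (2026).
\bibitem{Menichetti} G.~Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, \emph{Geom. Dedicata} 63 (1996), 69--94.
\bibitem{NZ} G.~P. Nagy and Y.~Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651 (2026).
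\bibitem{Sheekey} J.~Sheekey, New semifields and new MRD codes from skew polynomial rings, \emph{J. Lond. Math. Soc.} 101 (2020), 432--456.
\bibitem{Taniguchi} H.~Taniguchi, On some quadratic APN functions, \emph{Des. Codes Cryptogr.} 87 (2019), 1973--1983.
\bibitem{ZP} Y.~Zhou and A.~Pott, A new family of semifields with 2 parameters, \emph{Adv. Math.} 234 (2013), 43--60.
\end{thebibliography}
\end{document}
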